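# A short proof of the weighted gradient estimate for singular quasilinear parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of T. Phan's global weighted $W^{1,p}$ estimate for asymptotically linear parabolic equations whose limiting matrix has an unbounded skew-symmetric part in $L^\infty_t\mathrm{BMO}_x$. The proof consists of one energy estimate, which treats the interior and the boundary together, and one good-$\lambda$ inequality. It uses no Gehring lemma, compactness argument or flattening of the boundary. It also covers Reifenberg flat domains, and its constants do not depend on the BMO norm of the skew-symmetric part.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded domain and fix $0<\bar t<T$. Put
$$\Omega_T=\Omega\times(0,T),\qquad \Omega'=\Omega\times(\bar t,T),\qquad Q_r(x,t)=B_r(x)\times(t-r^2,t).$$
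We write $\langle f\rangle_Z$ for the mean of $f$ over $Z$. For $q>1$, a weight $\omega$ on $\mathbb R^{n+1}$ belongs to $A_q$ if
$$[\omega]_{A_q}=\sup_Q\,\langle\omega\rangle_Q\,\langle\omega^{-1/(q-1)}\rangle_Q^{\,q-1}<\infty,$$
where $Q$ runs over all cylinders $Q_r(x,t)$.

Let $a=A+D$ be a measurable matrix field with
$$A=A^{\mathsf T},\quad \Lambda^{-1}\mathrm{Id}\le A\le\Lambda\,\mathrm{Id},\qquad D=-D^{\mathsf T},\quad \|D\|_{L^\infty(0,T;\mathrm{BMO}(\mathbb R^n))}\le M_0. \tag{1}$$
The small oscillation condition is
$$\frac1{|Q_r|}\int_{Q_r(y,\tau)\cap\Omega_T}\big|a-\langle a(\cdot,t)\rangle_{B_r(y)\cap\Omega}\big|^\beta\,dx\,dt\le\delta^\beta \tag{2}$$
for all $(y,\tau)\in\Omega_T$ and $0<r<R_0$. By Fatou's lemma it then holds for $\tau=T$ as well.

Consider the equation
$$u_t-\operatorname{div}\mathbb A(x,t,u,\nabla u)=\operatorname{div}F\quad\text{in }\Omega_T. \tag{3}$$
We assume that, for a.e. $(x,t)$, all $s$ in an interval $\mathbb K$ containing the values of $u$, and all $\eta\in\mathbb R^n$,
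$$|\mathbb A(x,t,s,\eta)-a(x,t)\eta|\le\omega_0(s,|\eta|)(1+|\eta|). \tag{4}$$
Here $0\le\omega_0\le M_1$, and $\omega_0(s,\mu)\to0$ as $\mu\to\infty$, uniformly in $s$. Equations are understood weakly, with test functions in $C_c^\infty(\Omega_T)$ and with the $x$-integration performed first. Nothing is required at $t=0$.

**Theorem 1** (Phan [11, Theorem 1.1]). *Given $\Lambda,M_0,M_1,M_2$ and $p>2$, there are $\delta=\delta(n,\Lambda,M_0,M_1,M_2,p)>0$ and $\beta=\beta(n,\Lambda,M_0)>1$ with the following property. Let $\Omega$ be $C^1$, let (1), (2) and (4) hold, let $[\omega]_{A_{p/2}}\le M_2$, and let $|F|\in L^2(\Omega_T)\cap L^p(\Omega_T,\omega)$. Then every weak solution $u\in L^2(0,T;H^1_0(\Omega))$ of (3) satisfies*
$$\frac1{\omega(\Omega')}\int_{\Omega'}|\nabla u|^p\omega\le C\Big[\frac1{\omega(\Omega_T)}\int_{\Omega_T}|F|^p\omega+\langle|\nabla u|^2\rangle_{\Omega_T}^{p/2}+1\Big].$$
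*For fixed $T$ and $\omega_0$, the constant $C$ depends only on $n,\Lambda,M_0,M_1,M_2,p,\Omega,R_0,\bar t$.*

The dependence on $T$ and $\omega_0$ is not displayed in [11, Theorem 1.1], but it is unavoidable (Section 5). Phan also assumes that $\mathbb A$ is coercive and continuous in $\eta$. We do not need these assumptions.

### Previous work

The only proof of Theorem 1 that I know is Phan's. It develops an existence theory for the singular operator, and uses interior and boundary Gehring lemmas for that operator, whose proofs are referred to another paper. It then solves two successive comparison problems, both in the interior and at a flat boundary. The nonlinearity is handled through a family of equations with a scaling parameter. Density lemmas, an iteration, boundary flattening and a partition of unity finish the argument.

For bounded coefficients, estimates in Reifenberg domains are due to Byun–Wang [3] and Dong–Kim [8], and with weights to Byun–Palagachev–Softova [2] and Choi–Kim [6], among others. Bulíček–Burczak–Schwarzacher [1] treat systems that are linear at infinity with a bounded limiting matrix. For unbounded skew-symmetric parts, Dong–Phan [9] prove interior a priori estimates for Stokes systems, using sharp functions and the $L^q$ theory of the frozen operator. Yang–Yang–Yuan [13] treat the elliptic Dirichlet problem. These results do not contain Theorem 1.

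### What is new

The main contribution is a simpler proof, which also gives a stronger statement.

Call $\Omega$ *$(\delta,R_0)$-flat* if for every $\xi\in\partial\Omega$ and $0<r<R_0$ there is a unit vector $\nu$ such that, within $B_{4r}(\xi)$,
$$\{(x-\xi)\cdot\nu\ge\delta r\}\subset\Omega\subset\{(x-\xi)\cdot\nu>-\delta r\}.$$
This is Reifenberg flatness, up to normalization.

**Theorem 2.** *Let $p>2$ and $\beta=2n+4$. There is $\delta=\delta(n,\Lambda,p,M_2)\in(0,\frac15]$ with the following property. Let $\Omega$ be $(\delta,R_0)$-flat, let (1) and (2) hold, and let $[\omega]_{A_{p/2}}\le M_2$. Suppose that $u\in L^2(0,T;H^1_0(\Omega))$ satisfies*
$$u_t=\operatorname{div}(a\nabla u+G),\qquad |G|\le\delta|\nabla u|+g, \tag{5}$$
*where $0\le g\in L^2(\Omega_T)\cap L^p(\Omega_T,\omega)$. Then*
$$\frac1{\omega(\Omega')}\int_{\Omega'}|\nabla u|^p\omega\le C\Big[\frac1{\omega(\Omega_T)}\int_{\Omega_T}g^p\omega+\langle|\nabla u|^2\rangle_{\Omega_T}^{p/2}\Big],$$
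*with $C=C(n,\Lambda,p,M_2,\Omega,R_0,\bar t,T)$. None of $\beta,\delta,C$ depends on $M_0$.*

**Theorem 2 implies Theorem 1.** A bounded $C^1$ domain is $(\delta,R_0)$-flat once $R_0$ is small, and decreasing $R_0$ preserves (2). By the assumptions on $\omega_0$,
$$K=\sup_{s,\mu}\big[\omega_0(s,\mu)(1+\mu)-\delta\mu\big]<\infty .$$
Thus (5) holds with $G=F+\mathbb A(x,t,u,\nabla u)-a\nabla u$ and $g=|F|+K$. ∎

The simplification comes from the choice of comparison function. Usually one solves a homogeneous problem with boundary values $u$. Its gradient is at first only in $L^2$, and Gehring's lemma is then used to exploit (2).

We instead multiply $u$ by a cutoff and solve the frozen equation, in a half-space or the whole space, with only the cutoff commutator on the right. This commutator lies in $L^2$, so the solution $v$ has *two* derivatives in $L^2$. Sobolev's inequality then gives the higher integrability of $\nabla v$, and the trace inequality controls the error from the curved boundary.

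The overall comparison and level-set scheme is that of Caffarelli–Peral [4], and Section 4 is a standard good-$\lambda$ argument in the spirit of Shen [12]. Approximating a flat domain from inside by a half-space is familiar from [3, 8]. Treating an asymptotically linear flux as a perturbation is also familiar; see [1]. No result of [11] is used.

## 2. Preliminaries

We use the following classical facts.

**Weights** (see [5]). Let $Mf(z)=\sup_{Q\ni z}\langle|f|\rangle_Q$, the supremum being over cylinders. This operator is of weak type $(1,1)$. If $[\omega]_{A_q}\le M_2$, then $M$ is bounded on $L^q(\omega)$, and
$$\omega(Z)\le C\,(|Z|/|P|)^\theta\,\omega(P) \tag{6}$$
for measurable subsets $Z$ of any box $P$ of size $s\times\dots\times s\times s^2$. The operator norm, $C$ and $\theta>0$ depend only on $n,q,M_2$. Hölder's inequality also gives, for every cylinder $Q$,
$$\langle|f|\rangle_Q^q\;\omega(Q)\le M_2\int_Q|f|^q\omega. \tag{7}$$

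**The div–curl inequality** [7]. For a bounded skew-symmetric matrix field $B$ and $\varphi,\psi\in H^1(\mathbb R^n)$,
$$\Big|\int B\nabla\varphi\cdot\nabla\psi\Big|\le C(n)\|B\|_{\mathrm{BMO}}\|\nabla\varphi\|_2\|\nabla\psi\|_2. \tag{8}$$
We use this only to justify a test function. Its constant enters none of the final estimates.

**Basic parabolic theory** (see [10]). We use existence, the energy estimate and Caccioppoli's inequality for bounded coefficients. For a bounded time interval $I$, put
$$\|w\|_V=\sup_{t\in I}\|w(t)\|_{L^2(\mathbb R^n)}+\|\nabla w\|_{L^2(\mathbb R^n\times I)},\qquad \sigma=2+\frac4n .$$
Then
$$\|w\|_{L^\sigma(\mathbb R^n\times I)}\le C\|w\|_V,\qquad \frac1\sigma+\frac1{n+2}=\frac12. \tag{9}$$
For the heat equation $z_t-\Delta z=h$ we need two estimates.

* **(H1)** On $\mathbb R^n\times I$ with zero initial data, $\|z_t\|_2+\|\nabla z\|_V\le C\|h\|_2$.
* **(H2)** If $r<R$, $2\le\gamma\le\gamma_1\le\infty$ and $\frac1\gamma-\frac1{\gamma_1}<\frac1{n+2}$, then
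$$\|\nabla z\|_{L^{\gamma_1}(Q_r)}\le C\big(\|h\|_{L^\gamma(Q_R)}+\|z\|_{L^2(Q_R)}\big).$$

For (H2), write $z$ as the heat potential of $h1_{Q_R}$ plus a caloric function and apply Young's inequality. The gradient of the heat kernel is locally in $L^m$ for $m<\frac{n+2}{n+1}$.

**Lemma 3** (test functions). *Under (1) and (5), $u_t\in L^2(0,T;H^{-1}(\Omega))$. For a.e. $t$,*
$$\langle u_t,\psi\rangle=-\int_\Omega(a\nabla u+G)\cdot\nabla\psi\,dx$$
*for every $\psi\in H_0^1(\Omega)$ for which the integrand is integrable.*

*Proof.* Fix $t$ and put $D_j=D\min(1,j/|D|)$. This is a bounded skew-symmetric matrix and a Lipschitz function of $D$, uniformly in $j$. Hence $\|D_j\|_{\mathrm{BMO}}\le CM_0$, and by (8) the functionals $\psi\mapsto\int D_j\nabla u\cdot\nabla\psi$ on $H^1_0(\Omega)$ have norm at most $CM_0\|\nabla u(t)\|_2$.

By dominated convergence, they converge to $\int D\nabla u\cdot\nabla\psi$ whenever this integrand is integrable. That includes all $\psi\in C_c^\infty(\Omega)$, since $\mathrm{BMO}\subset L^2_{\rm loc}$. They therefore converge on all of $H^1_0(\Omega)$, to a functional with the same bound. Both assertions now follow from (5). ∎

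In the next lemma, cylinders have their top centre at the origin, $I=(-9,0)$, and $\Pi$ is either $\mathbb R^n$ or $\{x_n>0\}$. Functions vanishing on $\partial\Pi$ are extended by zero.

**Lemma 4** (the frozen problem). *Let $S(t)$ be measurable and symmetric with $\Lambda^{-1}\mathrm{Id}\le S\le\Lambda\,\mathrm{Id}$, and let $\mathcal L=\partial_t-S(t):\nabla^2$. Let $h\in L^2(\Pi\times I)$ vanish in $Q_2$. Then the solution $v\in L^2(I;H^1_0(\Pi))$ of $\mathcal Lv=h$ in $\Pi\times I$, $v(-9)=0$, satisfies*
$$\|v\|_V+\|v_t\|_2+\|\nabla^2v\|_{L^2(\Pi\times I)}+\|\nabla v\|_\sigma+\|\nabla v\|_{L^\infty(Q_1)}\le C(n,\Lambda)\|h\|_2 .$$

*Proof.* Let $\nabla'=(\partial_1,\dots,\partial_{n-1})$. The energy estimate for $v$ and its tangential difference quotients gives $\|v\|_V+\|\nabla\nabla'v\|_2\le C\|h\|_2$. In $\Pi\times I$ we have
$$v_t-S_{nn}\Delta v=h+(S-S_{nn}\mathrm{Id}):\nabla^2v. \tag{10}$$
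The last term involves only $\nabla\nabla'v$, because the $(n,n)$ entry of its matrix is zero. Make the bi-Lipschitz change of time $dt'=S_{nn}(t)\,dt$ and, if $\Pi$ is a half-space, reflect oddly in $x_n$. This turns (10) into the heat equation on $\mathbb R^n$. Now (H1) and (9) give all the bounds except the last.

For the last bound, consider the following statement.

> $(P_\gamma)$: If $0<r<R\le2$, and $z$ is a weak solution of $\mathcal Lz=0$ in $Q_R\cap(\Pi\times I)$ vanishing on $\partial\Pi$, then $\|\nabla z\|_{L^\gamma(Q_r)}\le C_{r,R}\|z\|_{L^2(Q_R)}$.

Statement $(P_2)$ is Caccioppoli's inequality. Applied to difference quotients, it shows that the components of $\nabla'z$ are solutions of the same kind in smaller cylinders. If $(P_\gamma)$ holds, we may apply it to them and bound $\nabla\nabla'z$ locally in $L^\gamma$. Then (10) for $z$, the same time change and reflection, and (H2) give $(P_{\gamma_1})$ whenever $0\le\frac1\gamma-\frac1{\gamma_1}<\frac1{n+2}$. Finitely many steps give $(P_\infty)$, which we apply to $v$. ∎

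## 3. The comparison estimate

Assume the hypotheses of Theorem 2 with any $\delta\le\frac15$. Extend $u,G,g$ by zero outside $\Omega_T$, and put
$$f=|\nabla u|^2,\qquad k=f+\delta^{-2}g^2 .$$

**Proposition 5.** *There is $N=N(n,\Lambda)\ge1$ with the following property. Let $x_0\in\mathbb R^n$, $0<20\rho<R_0$, $(20\rho)^2\le\tau\le T$ and $\lambda>0$. Then*
$$\langle k\rangle_{Q_{20\rho}(x_0,\tau)}\le\lambda\quad\Longrightarrow\quad\big\langle(f-N\lambda)_+\big\rangle_{Q_\rho(x_0,\tau)}\le N\delta\lambda .$$

*Proof.* In this proof $C$ depends only on $n$ and $\Lambda$.

**Step 1: normalization.** If $B_{3\rho}(x_0)$ misses $\Omega$, there is nothing to prove. If it lies in $\Omega$, set $y=x_0$ and $r=\rho$. Otherwise it contains a point $\xi\in\partial\Omega$. In that case set $r=5\rho$ and $y=\xi+\delta r\nu$, with $\nu$ given by flatness, so that $|y-x_0|<4\rho$. In both cases $y\in\Omega$ and
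$$Q_\rho(x_0,\tau)\subset Q_r(y,\tau)\subset Q_{3r}(y,\tau)\subset Q_{20\rho}(x_0,\tau).$$

By translating, rotating, rescaling parabolically and multiplying the equation by a constant, we may assume that $(y,\tau)=(0,0)$, $r=1$ and $\lambda=1$. We are then in one of two cases:

* *Interior case:* $B_3\subset\Omega$. Put $\Pi=\mathbb R^n$.
* *Boundary case:* $\Pi\cap B_3\subset\Omega\cap B_3\subset\{x_n>-2\delta\}$, where $\Pi=\{x_n>0\}$.

For $t\in I=(-9,0)$ define
$$S(t)=\langle A(\cdot,t)\rangle_{\Omega\cap B_3},\qquad E=\big(a-\langle a(\cdot,t)\rangle_{\Omega\cap B_3}\big)1_{\Omega\cap B_3}.$$
The symmetric part of $S+E$ lies between $\Lambda^{-1}\mathrm{Id}$ and $\Lambda\,\mathrm{Id}$ on all of $\mathbb R^n\times I$. The hypotheses give
$$\|\nabla u\|_{L^2(Q_3)}\le C,\qquad \|G\|_{L^2(Q_3)}+\|E\|_{2n+4}\le C\delta. \tag{11}$$
A constant skew-symmetric matrix contributes nothing to the weak formulation. So Lemma 3 gives, for a.e. $t\in I$,
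$$\langle u_t,\psi\rangle=-\int(S\nabla u+E\nabla u+G)\cdot\nabla\psi\,dx \tag{12}$$
for every $\psi\in H^1_0(\Omega\cap B_3)$ with $E\nabla u\cdot\nabla\psi\in L^1$.

We may also assume that
$$\|u\|_{L^2(Q_3)}\le C. \tag{13}$$
In the boundary case this is Poincaré's inequality on each time slice, since $u=0$ on $B_3\cap\{x_n<-1\}$. In the interior case, fix $\zeta\in C_c^\infty(B_3)$ with integral one and put $c(t)=\int u\zeta\,dx$. Poincaré's inequality gives $\|u-c(t)\|_{L^2(Q_3)}\le C$, while (11) and (12) give $\int_I|c'|\le C$. We then replace $u$ by $u-c(0)$, which changes neither $\nabla u$ nor (12).

**Step 2: the comparison function.** Choose $\chi\in C_c^\infty(B_3\times(-9,0])$ with $0\le\chi\le1$ and $\chi=1$ on $Q_2$. Put $\phi=\chi^2$, so that $|\nabla\phi|^2\le C\phi$. With $\mathcal L=\partial_t-S:\nabla^2$, let
$$h=\mathcal L(\phi u)-\phi\,\mathcal Lu=u\,\mathcal L\phi-2S\nabla\phi\cdot\nabla u .$$
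Then $h=0$ in $Q_2$, and $\|h\|_2\le C$ by (11) and (13). Let $v$ be the solution in Lemma 4 with right-hand side $h|_{\Pi\times I}$, extended by zero. Set
$$w=\phi u-v,\qquad W=\|w\|_V .$$

Let $U=\Pi\cup(\Omega\cap B_3)$. Since $U\cap B_3=\Omega\cap B_3$, multiplication by $\phi$ maps $H^1_0(U)$ into $H_0^1(\Omega\cap B_3)$. Lemmas 3 and 4 therefore give $w\in L^2(I;H^1_0(U))$ and $w_t\in L^2(I;H^{-1}(U))$. Consequently $W<\infty$ and $\frac{d}{dt}\int w^2\,dx=2\langle w_t,w\rangle$. Also $w(-9)=0$.

We shall show that $W\le C\delta^{1/2}$.

**Step 3: the coefficient error.** Since $\phi\nabla u=\nabla w+\nabla v-u\nabla\phi$, we have pointwise
$$(E\nabla u+G)\cdot\nabla(\phi w)=E\nabla w\cdot\nabla w+\mathcal R, \tag{14}$$
where
$$\mathcal R=E\nabla v\cdot\nabla w+w\,E\nabla u\cdot\nabla\phi+G\cdot\nabla(\phi w)-u\,E\nabla\phi\cdot\nabla w .$$
In this step all norms are over $Q_3$, outside which $\mathcal R$ vanishes. By Hölder's inequality, (9), (11) and Lemma 4, the first three terms have total $L^1$ norm at most
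$$\|E\|_{n+2}\|\nabla v\|_\sigma\|\nabla w\|_2+C\|w\|_\sigma\|E\|_{n+2}\|\nabla u\|_2+C\|G\|_2W\le C\delta W .$$
For the fourth term, use $|\nabla\phi|^2\le C\phi$, the identity $\phi u=v+w$, and (13):
$$\|uE\nabla\phi\|_2^2\le C\int_{Q_3}|E|^2\,|u|\,|v+w|\le C\|E\|_{2n+4}^2\|u\|_2\|v+w\|_\sigma\le C\delta^2(1+W).$$
Hence
$$\|\mathcal R\|_1\le C\delta\,(1+W^{1/2})\,W. \tag{15}$$

The term $E\nabla w\cdot\nabla w$ involves only the bounded symmetric part of $E$. Thus the right side of (14) is integrable, and $\psi=\phi w$ is admissible in (12) for a.e. $t$.

**Step 4: the energy estimate.** Take $\psi=\phi w$ in (12). By (14) and the definition of $h$,
$$\langle(\phi u)_t,w\rangle+\int S\nabla(\phi u)\cdot\nabla w+\int E\nabla w\cdot\nabla w=\int hw-\int\mathcal R,$$
with integrals over $\mathbb R^n$. Since $v(t)\in H^2(\Pi)$, Green's formula gives
$$\int v_tw+\int S\nabla v\cdot\nabla w=\int_\Pi hw-\int_{\partial\Pi}(S\nabla v\cdot e_n)\,w ,$$
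where the trace of $\nabla v$ is taken from $\Pi$. Subtracting, we obtain
$$\frac12\frac d{dt}\int w^2+\int(S+E)\nabla w\cdot\nabla w=-\int\mathcal R+\int_{\mathbb R^n\setminus\Pi}hw+\int_{\partial\Pi}(S\nabla v\cdot e_n)\,w . \tag{16}$$

The last two terms are absent in the interior case. In the boundary case $w=0$ for $x_n\le-2\delta$. Integrating $\partial_nw$ in $x_n$ gives
$$\|w\|_{L^2((\mathbb R^n\setminus\Pi)\times I)}\le2\delta W,\qquad \|w\|_{L^2(\partial\Pi\times I)}\le(2\delta)^{1/2}W .$$
Moreover $\|\nabla v\|_{L^2(\partial\Pi\times I)}\le C$, by Lemma 4 and the trace inequality. These two terms therefore have $L^1(I)$ norm at most $C\delta^{1/2}W$.

Integrate (16) from $-9$ to an arbitrary time in $I$, and use ellipticity and (15). This yields
$$W^2\le C\delta(1+W^{1/2})W+C\delta^{1/2}W .$$
By Young's inequality, $W\le C\delta^{1/2}$.

Finally, on $Q_1$ we have $\nabla u=\nabla v+\nabla w$, and $|\nabla v|\le C_0(n,\Lambda)$ by Lemma 4. Therefore
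$$\int_{Q_1}(f-2C_0^2)_+\le2W^2\le C\delta .$$
Undoing the normalization proves the proposition. ∎

## 4. Proof of Theorem 2

Put
$$q=\frac p2,\qquad \ell=\frac{\min(R_0,\sqrt{\bar t}\,)}{40(2+\sqrt n)} .$$
Tile $\mathbb R^n\times(-\infty,T]$ by half-open boxes of size $\ell\times\dots\times\ell\times\ell^2$. Subdivide them dyadically, each box having $2^{n+2}$ children. Let $X$ be the union of the finitely many tiles that meet $\Omega'$.

**A good-$\lambda$ inequality.** By the weak $(1,1)$ inequality, the open set $\{Mk>\lambda\}$ contains no tile if
$$\lambda>\lambda_0:=C(n)\,\ell^{-n-2}\int k .$$
For such $\lambda$, the set $X\cap\{Mk>\lambda\}$ is the disjoint union of the maximal dyadic boxes contained in it.

Fix one of these boxes $P$, with side $s$, spatial centre $x_P$ and top time $t_P$. Its parent contains a point where $Mk\le\lambda$. Hence, for some $C_1=C_1(n)$,
$$\langle k\rangle_Q\le C_1\lambda\quad\text{for every cylinder $Q$ of radius at least $s$ that meets $P$.} \tag{17}$$

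Let
$$\rho=(2+\sqrt n)s,\qquad \tau=\min(T,t_P+s^2),\qquad P^*=Q_\rho(x_P,\tau).$$
The choice of $\ell$ ensures that $20\rho<R_0$ and $(20\rho)^2\le\bar t-\ell^2\le\tau$. By (17), Proposition 5 applies at level $C_1\lambda$. Thus $b=(f-NC_1\lambda)_+1_{P^*}$ satisfies
$$\int b\le C(n,\Lambda)\,\delta\lambda|P| .$$

If a cylinder of radius less than $s$ meets $P$, then its part in $\{t<T\}$ lies in $P^*$, and $f$ vanishes on the rest. Larger cylinders are controlled by (17). It follows that
$$Mf\le NC_1\lambda+Mb\quad\text{on }P .$$
With $L=NC_1+1$, the weak $(1,1)$ inequality gives
$$|P\cap\{Mf>L\lambda\}|\le|\{Mb>\lambda\}|\le C(n,\Lambda)\,\delta|P| .$$
Apply (6) and sum over $P$. Since $Mf\le Mk$, we obtain
$$\omega\big(X\cap\{Mf>L\lambda\}\big)\le C_2\,\delta^\theta\,\omega\big(X\cap\{Mk>\lambda\}\big)\qquad(\lambda>\lambda_0), \tag{18}$$
where $C_2$ and $\theta$ depend only on $n,\Lambda,p,M_2$.

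**Integration.** Fix $\delta\in(0,\frac15]$ so that $C_2\delta^\theta(2L)^q\le\frac12$. For $m>0$ let
$$J_m=\int_X\min(Mf/L,\,m)^q\,\omega<\infty .$$
Multiply (18) by $q\lambda^{q-1}$ and integrate over $0<\lambda<m$, using the trivial bound $\omega(X)$ when $\lambda\le\lambda_0$. Since
$$\min(Mk,m)\le L\min(Mf/L,m)+\delta^{-2}M(g^2),$$
we find
$$J_m\le\lambda_0^q\,\omega(X)+C_2\delta^\theta\int_X\min(Mk,m)^q\omega\le\lambda_0^q\,\omega(X)+\tfrac12J_m+C\int M(g^2)^q\,\omega .$$
Absorb $\frac12J_m$ and let $m\to\infty$. As $f\le Mf$ a.e. and $M$ is bounded on $L^q(\omega)$,
$$\int_{\Omega'}|\nabla u|^p\omega\le C\,\omega(X)\Big(\int_{\Omega_T}\big(|\nabla u|^2+g^2\big)\Big)^{q}+C\int_{\Omega_T}g^p\omega . \tag{19}$$

Fix a cylinder $\widehat Q\supset X\cup\Omega_T$. Applying (7) on $\widehat Q$ to $g^2$ and to $1_{\Omega'}$ gives
$$\omega(\widehat Q)\Big(\int_{\Omega_T}g^2\Big)^q\le C\int_{\Omega_T}g^p\omega,\qquad \omega(\Omega_T)\le\omega(\widehat Q)\le C\,\omega(\Omega').$$
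Dividing (19) by $\omega(\widehat Q)$ proves Theorem 2, and with it Theorem 1. ∎

## 5. Remarks on the constants

These remarks are not needed for the proof.

**The value of $\beta$ is immaterial.** By (1) and the John–Nirenberg inequality, the left side of (2) with exponent $4n+8$ is at most $C(n,\Lambda,M_0)$. By Hölder's inequality, smallness in (2) for any one $\beta\ge1$ therefore implies smallness for $\beta=2n+4$. So Theorem 1 holds for every $\beta\ge1$, including the exponent used in [11], when $\delta$ is allowed to depend on $M_0$.

**The constant in Theorem 1 must depend on $T$.** For the heat equation with $\omega=1$ and $F=0$, take $u=\kappa e^{-\mu t}\varphi(x)$, where $\varphi$ is the first Dirichlet eigenfunction and $\mu$ its eigenvalue. Letting $\kappa\to\infty$ shows that $C\ge cT^{p/2-1}$ for large $T$.

**It must also depend on $\omega_0$.** Let $\Omega$ be the unit disc and $\omega=1$. Meyers' example [14] provides a bounded, symmetric, uniformly elliptic matrix $B(x)$ for which the solution $u\in H^1_0(\Omega)$ of $\operatorname{div}(B\nabla u+Be_1)=0$ has $\nabla u\notin L^p$.

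Let $B_j$ be mollifications of $B$, and let $u_j$ be the corresponding smooth solutions. Then $u_j\to u$ in $H^1$, so $\|\nabla u_j\|_p\to\infty$. Choose a continuous, compactly supported $\chi$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. Each $u_j$ is a stationary solution of (3) with $F=B_je_1$ and
$$\mathbb A_j(x,\eta)=\eta+\chi\Big(\frac{|\eta|}{1+\|\nabla u_j\|_\infty}\Big)\big(B_j(x)-\mathrm{Id}\big)\eta .$$
These equations satisfy all the hypotheses with $a=\mathrm{Id}$ and fixed $\Lambda,M_0,M_1$. Only $\omega_0$ varies, so $C$ cannot be independent of it. In our proof $\omega_0$ enters only through the number $K$.
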